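# GAUSSIAN ELIMINATION AND DEGENERACY LOCUS FORMULAS FOR MORPHISMS WITH SYMMETRIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the formulas of Lascoux and Pragacz for the degeneracy loci of symmetric and skew-symmetric, possibly rectangular, bundle maps. One step of Gaussian elimination shows what happens to the class when the weight of a matrix entry is set to zero. A comparison of degrees shows that this determines the class. No desingularization and no push-forward formula is used.

## Introduction

Our aim is to give a simpler proof of the main theorem of [L-P] (Theorem 3.6 there), in its full generality.

Let $E\twoheadrightarrow F$ be a surjection of vector bundles of ranks $e$ and $f$ on a scheme $X$. Write $E\vee F$ (resp. $E\wedge F$) for the inverse image of the symmetric (resp. skew-symmetric) tensors under $E\otimes F\to F\otimes F$. A section of this bundle gives a morphism $\varphi:E^*\to F$, called *symmetric* (resp. *skew-symmetric*). Let $D_r(\varphi)$ be the locus where $\varphi$ has rank at most $r$, and put $n=e-f$ and $q=f-r$. In the symmetric case, the theorem says that $D_r(\varphi)$ is represented by

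$$\sum_{I\subset (n)^q} Q_{(q,q-1,\ldots,1)+I}(F)\cdot s_{C\widetilde I}(E-F),\tag{$*$}$$

where $C\widetilde I$ is the complement in $(q)^n$ of the conjugate of $I$. In the skew-symmetric case there are two such formulas, according to the parity of $r$.

We fix $n$ and $q$ and argue by induction on $f$. Every independent entry of the matrix can serve as a pivot, and eliminating it produces a smaller matrix of the same kind and the same corank. Thus the class is known by induction modulo the weight of each entry. For $r>0$ the number of entries exceeds the degree of the class, so these congruences determine it. The sum $(*)$ obeys the same congruences because it depends only on one rational function, in which the corresponding factors cancel. The three formulas are proved together.

For $E=F$ the formulas are due to Józefiak, Lascoux and Pragacz [J-L-P] and to Harris and Tu [H-T]. The general case has been approached in two ways.

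- The proof in [L-P] desingularizes the locus in a Grassmann bundle. It then applies the Cauchy formula, a factorization formula for $Q$-polynomials, and a Gysin formula from [P2]. The short proof of this Gysin formula in [P3] rests on Hall–Littlewood polynomials and on Schur's theorem identifying the Pfaffian $Q_I$ with a symmetrization.
- Kazarian [K] and Anderson and Fulton [A-F] treat more general loci. They desingularize in a tower of projective bundles, and convert a product of raising operators into a Pfaffian by identities of Schur's type. Their Pfaffian must then be expanded to reach $(*)$.

Of all these steps we keep only the last, which is an expansion by multilinearity. Besides linear algebra and general intersection theory, we quote the Jacobi–Trudi formula and the codimension and Cohen–Macaulay property of Schubert varieties. As in [L-P], the Cohen–Macaulay property serves to pass from the generic matrix to a given morphism. The case $E=F$ is not assumed.

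Several ideas below have precedents. The Pfaffian of Section 2 is modelled on those of [K] and [A-F]. Restricting a class to the stabilizer of a point is the basis of Rimányi's method of restriction equations [Ri], [F-R]. That method was applied to square matrices with symmetries in [F-N-R] and [Pr-R]; see also [I-N] for isotropic Grassmannians. It works with the orbits of the whole group, whereas we use only three matrices, of rank one or two. Arguments by cancellation and divisibility are familiar for supersymmetric polynomials [St] and for $Q$-polynomials [P1]. Recurrences combined with degree bounds are used for multidegrees of loop schemes, for example in [P-Z]. We have not found the present proof in the literature.

Section 1 fixes the notation and shows that four rules determine at most one family of polynomials. Section 2 verifies these rules for the sums of type $(*)$. Section 3 verifies them for the classes of the loci and deduces the theorem. Section 4 contains two variations, which the proof does not need.

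## 1. Preliminaries: polynomials, matrices and a uniqueness lemma

Schemes are of finite type over an algebraically closed field $k$ of characteristic different from $2$. We put $\varepsilon=1$ in the symmetric case and $\varepsilon=-1$ in the skew-symmetric case. The integers $n\ge0$ and $q\ge1$ are fixed. (For $q=0$ the locus is $X$ and all the formulas reduce to $1$.) The integer $f\ge 0$ varies, and $e=f+n$. When $\varepsilon=-1$ and $n=0$, we consider only $f\equiv q \pmod 2$.

**(1.1)** Let $A=(a_1,\ldots,a_f)$ and $B=(b_1,\ldots,b_n)$. We write $(n)^q$ for the partition with $q$ parts equal to $n$, and $\rho_q=(q,\ldots,1)$. Partitions are added part by part. For $I\subset(n)^q$ with conjugate $\widetilde I$, put $C\widetilde I=(q-\widetilde i_n,\ldots,q-\widetilde i_1)$. This is the conjugate of $(n-i_q,\ldots,n-i_1)$.

Let $\beta_h$ be the $h$th elementary symmetric function of $B$. The Jacobi–Trudi formula [M, I.(3.5)], with the order of both rows and columns reversed, gives for the Schur polynomial

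$$s_{C\widetilde I}(B)=\det\bigl(\beta_{n-i_u+u-v}\bigr)_{1\le u,v\le q}.\tag{1.1.1}$$

**(1.2)** Define $Q_i=Q_i(A)$ by the expansion at infinity

$$R_A(x)=\prod_{i=1}^f\frac{x+a_i}{x-a_i}=\sum_{i\ge0}Q_i\,x^{-i},$$

and put

$$Q_{i,j}=Q_iQ_j+2\sum_{p=1}^j(-1)^pQ_{i+p}Q_{j-p}.$$

For $I=(i_1>\cdots>i_l>0)$, the polynomial $Q_I(A)$ is the Pfaffian with entries $Q_{i_u,i_v}$ above the diagonal, bordered by a last column $(Q_{i_u})$ if $l$ is odd. The recursive definition in [L-P] is the Laplace expansion of this Pfaffian. We put $P_I=2^{-l}Q_I$ and $P_\emptyset=1$, and ignore a final zero part in an index.

These polynomials depend on $A$ only through $R_A$. Hence *they do not change when a zero, or a pair $u,-u$, is deleted from $A$.*

**(1.3)** Define $S_f(A;B)$ by

$$S_f=\sum_{I\subset(n)^q}Q_{\rho_q+I}(A)\,s_{C\widetilde I}(B)\qquad(\varepsilon=1),\tag{1.3.1}$$

$$S_f=\sum_{I\subset(n)^q}P_{\rho_{q-1}+I}(A)\,s_{C\widetilde I}(B)\qquad(\varepsilon=-1,\ f-q\text{ even}),\tag{1.3.2}$$

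$$S_f=\sum_{J\subset(n-1)^q}P_{\rho_q+J}(A)\,s_{C\widetilde J}(B)\qquad(\varepsilon=-1,\ f-q\text{ odd}).\tag{1.3.3}$$

In the last sum the complement is taken in $(q)^{n-1}$. Putting $I=J+(1)^q$, we see that (1.3.3) consists of the terms of (1.3.2) with $i_q>0$. The polynomial $S_f$ is homogeneous of degree

$$c=nq+q(q+\varepsilon)/2.$$

**(1.4)** Let $M_f$ be the space of $f\times e$ matrices $m$ with $m_{ij}=\varepsilon m_{ji}$ for $i,j\le f$. Note that $\dim M_q=c$. Let $\Delta_f\subset M_f$ be the reduced locus of matrices of *corank* at least $q$, where corank means the number of rows minus the rank.

*For $f\ge q$, the locus $\Delta_f$ is Cohen–Macaulay of pure codimension $c$.*

Indeed, taking graphs identifies the $\varepsilon$-symmetric $e\times e$ matrices with the big cell of the Lagrangian (resp. the connected maximal orthogonal) Grassmannian of $k^e\oplus k^e$. The relations among the first $f$ rows form the intersection of the graph with $k^f\oplus0$. So the product of $\Delta_f$ with an affine space is open in the Schubert variety
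$$\{L:\dim L\cap(k^f\oplus0)\ge q\}.$$
Its partition is $(n+q,\ldots,n+1)$ (resp. $(n+q-1,\ldots,n)$), so its codimension is $c$. Schubert varieties are Cohen–Macaulay [DC-L], [Ra].

Given $E\twoheadrightarrow F$ on $X$, let $\mathcal M$ be the total space of $E\vee F$ (resp. $E\wedge F$). It has fibre $M_f$, and it contains a subscheme $\mathcal D$ which is locally $X\times\Delta_f$. A morphism $\varphi$ is a section $s:X\to\mathcal M$. As in [L-P], the scheme $D_r(\varphi)$, for $r=f-q$, is $s^{-1}(\mathcal D)$.

**(1.5)** We use equivariant Chow groups [E-G]. Let $\Gamma\subset GL_e$ be the stabilizer of the kernel of the projection $k^e\to k^f$, and let $T$ be the diagonal torus. The group $\Gamma$ acts on $M_f$ and preserves $\Delta_f$. An element $z\in T$ multiplies $m_{ij}$ by $z_iz_j$.

Denote the basic characters of $T$ by $(t_1,\ldots,t_e)=(A,B)$. Then $A_T^*(M_f)=\mathbb Z[A,B]$, and $A^*_\Gamma(M_f)$ is the subring of polynomials symmetric in $A$ and in $B$. The equivariant class of $\Delta_f$ is therefore such a polynomial, homogeneous of degree $c$. We call it $\Phi_f(A;B)$.

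The class of the origin is the product $W_f$ of the weights of $M_f$. These weights are
$$a_i+a_j\ \ (i<j),\qquad a_i+b_j,\qquad\text{and, if }\varepsilon=1,\quad 2a_i.$$
They are pairwise non-proportional.

Equivariant fundamental classes are compatible with restriction to subgroups and with flat pull-back. Let $X$ be pure-dimensional, and let $\mathcal P\to X$ be the principal $\Gamma$-bundle of frames of $E\twoheadrightarrow F$. Pulling back along $\mathcal P\times M_f\to M_f$ gives

$$[\mathcal D]=\Phi_f(A;B)\cap[\mathcal M],\tag{1.5.1}$$

where $A$ and $B$ now stand for the Chern roots of $F$ and of $\operatorname{Ker}(E\to F)$.

**(1.6)** Consider families of polynomials $Y_f(A;B)$ with rational coefficients, homogeneous of degree $c$ and symmetric in $A$ and in $B$. We impose the following rules, the last three for $f>q$. Primes denote sequences of the appropriate shorter lengths.

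- **(R0)** $Y_f=0$ for $f<q$, and $Y_q=W_q$.
- **(R1)** $Y_f(0,A';B)=Y_{f-1}(A';B)$, if $\varepsilon=1$.
- **(R2)** $Y_f(u,-u,A';B)=Y_{f-2}(A';B)$.
- **(R3)** $Y_f(A',u;B',-u)=Y_{f-1}(A';u,B')$, if $n\ge1$.

**Lemma 1.7.** *At most one family satisfies* (R0)–(R3).

*Proof.* Two such families agree for $f\le q$. Let $f>q$, and suppose that they agree for smaller indices. By (R1)–(R3) and symmetry, their difference in index $f$ vanishes whenever a weight of $M_f$ vanishes. So it is divisible by $W_f$. But its degree is $c=\dim M_q<\dim M_f=\deg W_f$, so it is zero. ∎

## 2. Formulas for the sums $S_f$

Since we are proving polynomial identities, we may take the $a_i$ and $b_j$ to be nonzero complex numbers. Then $R=R_A$ satisfies
$$R(x)R(-x)=1,\qquad R(0)=\eta:=(-1)^f.$$

For a rational function $G$ with no pole at $0$, write $G=\sum_pG_px^{-p}$ for its expansion at infinity. Define

$$\langle G\rangle=G_0-G(0),\qquad
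\langle G,H\rangle=\bigl(G_0-G(0)\bigr)\bigl(H_0+H(0)\bigr)+2\sum_{p\ge1}(-1)^pG_pH_{-p}.$$

The sum is finite. The bracket of $l$ functions is the Pfaffian formed from these brackets, just as $Q_I$ is formed from the $Q_i$ and the $Q_{i,j}$. Finally, put

$$\Psi_q(G)=2^{-q}\langle x^{q-1}G,\ldots,xG,G\rangle .$$

This number depends only on the function $G$.

**Lemma 2.1.** (i) *The form $(h_1,\ldots,h_l)\mapsto\langle h_1R,\ldots,h_lR\rangle$ on $\mathbb C[x]$ is multilinear and alternating. It descends to $\mathbb C[x]/\bigl(\prod_i(x-a_i)\bigr)$.*

(ii) *For $J=(j_1>\cdots>j_l\ge0)$ we have*
$$2^{-l}\langle x^{j_1}R,\ldots,x^{j_l}R\rangle=P_J(A),$$
*except that the left side is zero when $j_l=0$ and $f-l$ is odd.*

*Proof.* (i) Two facts follow at once from the definitions. First, $\langle G\rangle=\langle G,H\rangle=0$ when $G$ is a polynomial. Second,

$$\langle G,H\rangle+\langle H,G\rangle=2\sum_{p\in\mathbb Z}(-1)^pG_pH_{-p}-2G(0)H(0)=2\,\langle G(x)H(-x)\rangle .$$

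For $G=h_1R$ and $H=h_2R$, the product $G(x)H(-x)=h_1(x)h_2(-x)$ is a polynomial. So the bracket of two such functions is skew-symmetric, and its Pfaffians are multilinear and alternating. If $\prod(x-a_i)$ divides $h_1$, then $h_1R$ is a polynomial and the first row of the Pfaffian is zero.

(ii) For $i,j>0$ we have $\langle x^iR\rangle=Q_i$ and $\langle x^iR,x^jR\rangle=Q_{i,j}$. This settles the case $j_l>0$. Let $j_l=0$, and note that
$$\langle R\rangle=1-\eta,\qquad \langle G,R\rangle=(1+\eta)\langle G\rangle .$$
If $l$ is even, our Pfaffian is the bordered Pfaffian $Q_J$ with its border multiplied by $1+\eta$. If $l$ is odd, subtract $1+\eta$ times the border from the $l$th column, and do the same with rows. The only entry left in the $l$th row is $1-\eta$, so the Pfaffian equals $(1-\eta)Q_J$. In both cases we get $\bigl(1+(-1)^{f-l}\bigr)Q_J$, and $Q_J=2^{l-1}P_J$. ∎

Put $\beta(x)=\prod_j(x+b_j)$. Let $g_B=2x\beta$ if $\varepsilon=1$, and $g_B=\beta$ if $\varepsilon=-1$.

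**Proposition 2.2.** *In all three cases, $S_f(A;B)=\Psi_q(g_BR_A)$.*

*Proof.* Expand $x^{q-1}\beta,\ldots,x\beta,\beta$ in powers of $x$. The decreasing sequences of $q$ exponents between $0$ and $n+q-1$ are the $\rho_{q-1}+I$ with $I\subset(n)^q$. The coefficient of $x^{i_u+q-u}$ in $x^{q-v}\beta$ is $\beta_{n-i_u+u-v}$. By Lemma 2.1(i) and (1.1.1),

$$\Psi_q(\beta R)=\sum_{I\subset(n)^q}s_{C\widetilde I}(B)\cdot2^{-q}\langle x^{i_1+q-1}R,\ldots,x^{i_q}R\rangle .$$

By Lemma 2.1(ii), this is (1.3.2) when $f-q$ is even. When $f-q$ is odd, the terms with $i_q=0$ drop out, leaving (1.3.3). Replacing $\beta$ by $2x\beta$ raises every exponent by one and multiplies the sum by $2^q$. This gives (1.3.1). ∎

**Lemma 2.3.** *Let $g$ be a polynomial. Then $\Psi_q(gR_A)=0$ for $f<q$, and*

$$\Psi_q(gR_A)=\prod_ig(a_i)\prod_{i<j}(a_i+a_j)\qquad\text{for }f=q.$$

*Proof.* By Lemma 2.1(i), we are evaluating an alternating $q$-form on the space $\mathbb C[x]/\bigl(\prod(x-a_i)\bigr)$, which has dimension $f$. For $f<q$ the form is zero. For $f=q$, multiplication by $g$ has determinant $\prod g(a_i)$ on this space. Hence
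$$\Psi_q(gR_A)=\prod g(a_i)\cdot\Psi_q(R_A)=\prod g(a_i)\cdot P_{\rho_{q-1}}(A).$$

It remains to show that $P_{\rho_{q-1}}(a_1,\ldots,a_q)=\prod_{i<j}(a_i+a_j)$. This is clear for $q=1$. Let $q\ge2$, and assume the lemma for $q-1$. For a sequence $A'$ of any length, Lemma 2.1(ii) gives $P_{\rho_{q-1}}(A')=\Psi_{q-1}(xR_{A'})$.

If $a_i+a_j=0$, we may delete these two letters by (1.2). Only $q-2$ letters remain, so the value is zero. Comparing degrees, we get $P_{\rho_{q-1}}(A)=\kappa\prod_{i<j}(a_i+a_j)$ for a constant $\kappa$. At $a_q=0$, the left side becomes $\prod_{i<q}a_i\prod_{i<j<q}(a_i+a_j)$, by (1.2) and the induction hypothesis. So $\kappa=1$. ∎

**Corollary 2.4.** *The family $S_f$ satisfies* (R0)–(R3).

*Proof.* Rule (R0) is Proposition 2.2 together with Lemma 2.3 for $g=g_B$. Rules (R1) and (R2) follow from (1.2), since (R2) preserves the parity of $f$. For (R3), the function $g_BR_A$ is the same on both sides, because

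$$(x-u)\cdot\frac{x+u}{x-u}=x+u .$$

So Proposition 2.2 gives the required equality. ∎

## 3. The classes of the degeneracy loci

The geometry of the proof is contained in the next proposition.

**Proposition 3.1.** *The family $\Phi_f$ satisfies* (R0)–(R3).

*Proof.* Rule (R0) holds because $\Delta_f$ is empty for $f<q$ and $\Delta_q$ is the origin. Let $f>q$. To each of the other rules we attach a matrix $p\in M_f$, a $T$-invariant open neighbourhood $U$ of $p$, and an elimination map $\sigma:U\to M_{f'}$.

For (R1) take $d=1$, and for (R2) take $d=2$. Let $p$ have upper left $d\times d$ block $(1)$, resp. $\left(\begin{smallmatrix}0&1\\ \varepsilon&0\end{smallmatrix}\right)$, and zeros elsewhere. Let $U$ consist of the matrices whose upper left $d\times d$ block $N$ is invertible. Put $f'=f-d$ and

$$\sigma\begin{pmatrix}N&m_1\\ m_2&m_3\end{pmatrix}=m_3-m_2N^{-1}m_1 .$$

This Schur complement lies in $M_{f'}$, since $N^{-1}$ is $\varepsilon$-symmetric.

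For (R3), let $p$ have a single nonzero entry, $p_{fe}=1$, and let $U=\{m_{fe}\ne0\}$. For each $i<f$, subtract $m_{ie}/m_{fe}$ times row $f$ from row $i$, and the same multiple of column $f$ from column $i$. This keeps the left square block $\varepsilon$-symmetric, and leaves the pivot as the only nonzero entry of the last column. Delete the last row and the last column. The result is $\sigma(m)\in M_{f'}$, where $f'=f-1$. Note that column $f$ has become the first of the $n$ columns outside the square block.

In each case $\sigma$ preserves the corank. It is $T$-equivariant, where $T$ acts on $M_{f'}$ through the $z_i$ of the surviving columns.

Moreover, $\sigma$ has a section through $p$. Place $m'\in M_{f'}$ in the surviving rows and columns, fill in any entries forced by symmetry, put zeros elsewhere, and add $p$. The resulting matrix needs no elimination, so $\sigma$ sends it back to $m'$. Hence $d\sigma_p$ is surjective.

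Replace $U$ by the invariant open set on which $\sigma$ is smooth; it still contains $p$. Then $\sigma^{-1}(\Delta_{f'})$ is reduced, and so equals $\Delta_f\cap U$ as a scheme. Flat pull-back gives

$$\Phi_f(t_1,\ldots,t_e)=\Phi_{f'}(\text{the surviving }t_i)\qquad\text{in }A_T^*(U).$$

The point $p$ is fixed by the subtorus $T'$ with equation $z_1=1$, resp. $z_1z_2=1$, resp. $z_fz_e=1$. Restrict the last equality to $A^*_{T'}(p)$. This ring is the quotient of $\mathbb Z[A,B]$ by $a_1$, resp. $a_1+a_2$, resp. $a_f+b_n$. We obtain (R1), (R2) and (R3). ∎

**Theorem 3.2** (Lascoux–Pragacz). *Let $X$ be a pure-dimensional Cohen–Macaulay scheme, and let $\varphi:E^*\to F$ be symmetric or skew-symmetric. Put $n=e-f$ and $q=f-r$, where $0\le r\le f$. Suppose that $D_r(\varphi)$ is empty or has pure codimension $c=nq+q(q+\varepsilon)/2$. Then the following equalities hold in $A_*(X)$.*

(i) *If $\varphi$ is symmetric,*
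$$[D_r(\varphi)]=\sum_{I\subset(n)^q}Q_{\rho_q+I}(F)\cdot s_{C\widetilde I}(E-F)\cap[X].$$

(ii) *If $\varphi$ is skew-symmetric and $r$ is even,*
$$[D_r(\varphi)]=\sum_{I\subset(n)^q}P_{\rho_{q-1}+I}(F)\cdot s_{C\widetilde I}(E-F)\cap[X].$$

(iii) *If $\varphi$ is skew-symmetric, $r$ is odd and $n\ge1$,*
$$[D_r(\varphi)]=\sum_{J\subset(n-1)^q}P_{\rho_q+J}(F)\cdot s_{C\widetilde J}(E-F)\cap[X].$$

*Proof.* Lemma 1.7, Corollary 2.4 and Proposition 3.1 give $\Phi_f=S_f$. This is an identity of polynomials, so no torsion is lost in what follows. By (1.5.1), we have $[\mathcal D]=S_f\cap[\mathcal M]$.

The section $s:X\to\mathcal M$ is a regular embedding, cut out locally by $\dim M_f$ equations. By (1.4), the scheme $\mathcal D$ is Cohen–Macaulay of pure dimension $\dim X+\dim M_f-c$. The hypothesis on $D_r(\varphi)$ says that it meets $s(X)$ properly, or not at all. For a proper intersection of a Cohen–Macaulay scheme with a regularly embedded subscheme, the intersection multiplicities are the lengths [F, Proposition 7.1]. Therefore

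$$[D_r(\varphi)]=s^*[\mathcal D]=S_f\cap[X].$$

Here $A$ is the sequence of Chern roots of $F$, and $s_I(B)=s_I(E-F)$ for every partition $I$. So (1.3.1)–(1.3.3) are the three stated formulas. ∎

**Example 3.3.** Let $n=q=1$ and $B=(b)$.

In the symmetric case, $S_1=2a_1(a_1+b)$ and $S_2=2(a_1+a_2)(a_1+a_2+b)$. Setting $a_2=u$ and $b=-u$ in $S_2$ gives $2a_1(a_1+u)$, as (R3) requires.

In the skew-symmetric case, $S_f=a_1+\cdots+a_f+b$ for odd $f$, and $S_f=a_1+\cdots+a_f$ for even $f$. Rule (R3) turns each of these expressions into the other. In general, a pivot outside the square block is what links parts (ii) and (iii) of the theorem.

## 4. Two variations

**(4.1)** Proposition 2.2 writes the class as a single Pfaffian, of the kind found in [K] and [A-F]. In terms of Chern classes, the function $G=\beta R_A$ has

$$G=\sum_{i\ge0}c_i(E-F^*)\,x^{n-i},\qquad G(0)=(-1)^fc_n(E-F).$$

The value at $0$ enters the Pfaffian only in the skew-symmetric case. Its sign accounts for the dependence on the parity of $r$.

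**(4.2)** The push-forward evaluated in [L-P, (3.5)] can now be obtained as a consequence. Written as a symmetrization, that evaluation is the identity

$$\sum_{L}\ \prod_{i\in L}g_B(a_i)\prod_{\substack{i,j\in L\\ i<j}}(a_i+a_j)\prod_{\substack{i\in L\\ j\notin L}}\frac{a_i+a_j}{a_i-a_j}=S_f(A;B),$$

where $L$ runs over the $q$-element subsets of $\{1,\ldots,f\}$.

The left side is a polynomial, because its product with the Vandermonde determinant is an alternating polynomial. It has degree $c$ and satisfies (R0). Under each substitution in (R1)–(R3), the terms in which $L$ contains the index of a specialized $a_i$ vanish. The remaining terms become those of the smaller sum. The identity therefore follows from Lemma 1.7 and Corollary 2.4.

## References

[A-F] D. Anderson, W. Fulton, *Chern class formulas for classical-type degeneracy loci*, Compositio Math. 154 (2018); arXiv:1504.03615.

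[DC-L] C. De Concini, V. Lakshmibai, *Arithmetic Cohen–Macaulayness and arithmetic normality for Schubert varieties*, Amer. J. Math. 103 (1981).

[E-G] D. Edidin, W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998).

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[F-N-R] L. M. Fehér, A. Némethi, R. Rimányi, *Degeneracy of 2-forms and 3-forms*, Canad. Math. Bull. 48 (2005).

[F-R] L. M. Fehér, R. Rimányi, *Calculation of Thom polynomials for group actions*, arXiv:math/0009085.

[H-T] J. Harris, L. Tu, *On symmetric and skew-symmetric determinantal varieties*, Topology 23 (1984).

[I-N] T. Ikeda, H. Naruse, *Excited Young diagrams and equivariant Schubert calculus*, arXiv:math/0703637.

[J-L-P] T. Józefiak, A. Lascoux, P. Pragacz, *Classes of determinantal varieties associated with symmetric and skew-symmetric matrices*, Math. USSR Izv. 18 (1982).

[K] M. Kazarian, *On Lagrange and symmetric degeneracy loci*, preprint, 2000.

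[L-P] A. Lascoux, P. Pragacz, *Schur $Q$-functions and degeneracy locus formulas for morphisms with symmetries*, arXiv:math/9901126.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.

[P1] P. Pragacz, *Algebro-geometric applications of Schur $S$- and $Q$-polynomials*, Lecture Notes in Math. 1478, Springer, 1991.

[P2] P. Pragacz, *Symmetric polynomials and divided differences in formulas of intersection theory*, Banach Center Publ. 36 (1996).

[P3] P. Pragacz, *A Gysin formula for Hall–Littlewood polynomials*, arXiv:1403.0788.

[P-Z] A. Ponsaing, P. Zinn-Justin, *Type $\hat{\mathrm C}$ Brauer loop schemes and loop model with boundaries*, arXiv:1410.0262.

[Pr-R] S. Promtapan, R. Rimányi, *Characteristic classes of symmetric and skew-symmetric degeneracy loci*, arXiv:1908.07373.

[Ra] A. Ramanathan, *Schubert varieties are arithmetically Cohen–Macaulay*, Invent. Math. 80 (1985).

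[Ri] R. Rimányi, *Thom polynomials, symmetries and incidences of singularities*, Invent. Math. 143 (2001).

[St] J. Stembridge, *A characterization of supersymmetric polynomials*, J. Algebra 95 (1985).
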